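\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}

\newcommand{\R}{\mathbb{R}}
\newcommand{\s}{\mathbb{S}}
\newcommand{\conbod}{\mathcal{K}^n}
\newcommand{\vol}{\mathrm{Vol}}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\Lrad}{\Lambda_{\mathrm{rad}}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\begin{document}

\title{A short proof of Zhang's inequality for general measures}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Langharst, Roysdon and Zvavitch extended Zhang's projection inequality to measures with radially non-decreasing density. We give a short proof of their theorem. The inequality follows from Minkowski's first inequality and a dilation. The equality case follows from the linear dependence of $n+2$ vectors in $\R^{n+1}$, with no appeal to the Rogers--Shephard characterization of simplices. One further application of Fubini's theorem gives the functional version for two measures.
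\end{abstract}

\section{Introduction}

Let $\conbod$ be the class of compact convex subsets of $\R^n$ with non-empty interior, and let $\vol_n$, or $\lambda$, be Lebesgue measure. A compact convex set $A$ has support function $h_A(x)=\max_{y\in A}\langle x,y\rangle$ and polar $A^\circ=\{h_A\le 1\}$. The \textbf{projection body} $\Pi K$ of $K\in\conbod$ is defined by $h_{\Pi K}(\theta)=\vol_{n-1}(P_{\theta^\perp}K)$ for $\theta\in\s^{n-1}$, where $P_{\theta^\perp}$ is orthogonal projection. Its polar is written $\Pi^\circ K$. \textbf{Zhang's inequality} \cite{Zhang} states that
\[
\binom{2n}{n}\vol_n(K)\le \vol_n\big(n\vol_n(K)\Pi^\circ K\big),
\]
with equality exactly for simplices.

Let $\Lrad$ be the class of measures $\nu$ whose density $\varphi\ge0$ is continuous on $\R^n\setminus\{0\}$ and satisfies $\varphi(tx)\le\varphi(x)$ for $t\in[0,1]$. The \textbf{covariogram} of $K$ and the translated average of $\nu$ are
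\[
g_K(x)=\vol_n(K\cap(K+x)),\qquad \nu_\lambda(K)=\frac1{\vol_n(K)}\int_{\R^n}g_K\,d\nu .
\]
Langharst, Roysdon and Zvavitch \cite[Theorem 3.5]{LRZ} proved that
\begin{equation}\label{e:main}
\binom{2n}{n}\nu_\lambda(K)\le\nu\big(n\vol_n(K)\Pi^\circ K\big),\qquad \nu\in\Lrad,
\end{equation}
and described the equality cases. They also extended \eqref{e:main} to covariograms weighted by a second measure and a function \cite[Theorem 9.2]{LRZ}. The purpose of this note is to give short proofs of both theorems.

The proof of \eqref{e:main} in \cite{LRZ} follows the line of Chakerian \cite{Cha} and Gardner and Zhang \cite{GZ}. It uses the concavity of $g_K^{1/n}$, Matheron's formula \cite{Mat} for the derivative of $g_K$ at the origin, and a comparison along each ray, proved by differentiating an auxiliary integral. The equality case rests on the theorem of Rogers and Shephard \cite{RS} that only a simplex is homothetic to all its full-dimensional intersections with its translates. Later work approaches Zhang-type inequalities through Berwald's inequality and radial mean bodies \cite{LP,LPRY,ALM}. In \cite{LPRY} the weighted covariogram is differentiated by means of a weighted form of Aleksandrov's variational formula.

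Section~\ref{s:zhang} proves \eqref{e:main} and its equality case from Minkowski's first inequality alone, without differentiating the covariogram. The main point is that equality confines the functions $u\mapsto\min\{\langle x,u\rangle,0\}$, $x\in\R^n$, restricted to the support of the surface area measure of $K$, to a space of dimension $n+1$. This leaves room for only $n+1$ normals. In Section~\ref{s:cov} we differentiate the weighted covariogram chord by chord, which replaces Section 5 and Theorems 6.3 and 7.3 of \cite{LRZ}. Section~\ref{s:two} deduces the theorem for two measures.

Several ingredients have been used before. The bound \eqref{e:point} below is known, see \cite[Proposition 2.5]{LRZ}, and the description of $K\cap(K+x)$ by support functions appears in \cite{LPRY}. The closest work is that of Langharst and Wang \cite{LW} on the B\'ezout inequality. They use the second inequality in \eqref{e:chain}, together with Minkowski's inequality in a hyperplane, and then quote \cite{RS} to recognize the simplex. In a second argument, about inradii, they exploit equality of support functions on the support of the surface area measure, as we do. Comparing level sets of $g_K$ with $\Pi^\circ K$ goes back to Schmuckenschl\"ager \cite{Sch}, and Alonso-Guti\'errez, Jim\'enez and Villa \cite{AJV} derived Zhang's inequality in this way. Slicing the unweighted covariogram into chords is classical \cite{Mat,GZ}. We have not found the dimension count of Lemma~\ref{l:point} in the literature.

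Our statements differ from the printed ones in three places. The equality cases assume that $\varphi>0$ almost everywhere. They constrain $\varphi$ only on the body being measured. Finally, the function in the two-measure theorem must attain its boundary values, and the shift vector is written in a form that does not presuppose the Gauss--Green formula. Remarks~\ref{r:phi} and~\ref{r:f} show that the printed statements fail without these corrections.

\section{Preliminaries}

Put $t_+=\max\{t,0\}$ and $t_-=\max\{-t,0\}$. For $K\in\conbod$, let $n_K$ be the outer unit normal, defined almost everywhere on $\partial K$. Let $S_K$ be the surface area measure on $\s^{n-1}$, and let $DK=K+(-K)$. We use the standard formulas \cite[Chapter 5]{Sh}
\begin{equation}\label{e:basic}
\int u\,dS_K(u)=0,\qquad \int h_K\,dS_K=n\vol_n(K),\qquad h_{\Pi K}(x)=\int\langle x,u\rangle_-\,dS_K(u).
\end{equation}
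\textbf{Minkowski's first inequality} \cite[Theorem 7.2.1]{Sh} states that, for $K,M\in\conbod$,
\begin{equation}\label{e:mink}
\vol_n(K)^{\frac{n-1}n}\vol_n(M)^{\frac1n}\le\frac1n\int h_M\,dS_K,
\end{equation}
with equality if, and only if, $M=tK+z$ for some $t>0$ and $z\in\R^n$.

If $L$ is closed and convex, with the origin in its interior, we write $\|x\|_L=\inf\{t>0:x\in tL\}$. We call $\varphi$ \emph{radially constant on $L$} if $\varphi(tx)=\varphi(x)$ for all $x\in L$ and $t\in(0,1]$. Every covariogram below is a convolution of two bounded, compactly supported functions, and is therefore continuous.

\section{Zhang's Inequality for Radially Non-Decreasing Measures}\label{s:zhang}

All that we need about the measure $\nu$ is contained in the first lemma.

\begin{lemma}\label{l:int}
Let $\nu\in\Lrad$ have density $\varphi$. Let $L$ be closed and convex, with the origin in its interior and $\nu(L)<\infty$. If $G$ is continuous and strictly increasing on $[0,1]$ and $G(0)=0$, then
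\[
\int_L G(1-\|x\|_L)\,d\nu(x)\le n\,\nu(L)\int_0^1G(t)(1-t)^{n-1}dt,
\]
with equality if, and only if, $\varphi$ is radially constant on $L$.
\end{lemma}

\begin{proof}
For $0<t\le 1$ we have
\begin{equation}\label{e:dil}
\nu(tL)=t^n\int_L\varphi(tx)\,dx\le t^n\nu(L).
\end{equation}
By Fubini's theorem,
\[
\int_LG(1-\|x\|_L)\,d\nu(x)=\int_0^1\nu((1-t)L)\,dG(t)\le\nu(L)\int_0^1(1-t)^n\,dG(t),
\]
and an integration by parts gives the stated bound. Equality forces equality in \eqref{e:dil} for a dense set of $t$, so $\varphi$ is radially constant on $L$ by continuity. The converse is clear from \eqref{e:dil}.
\end{proof}

The second lemma contains all the geometry.

\begin{lemma}\label{l:point}
Let $K\in\conbod$ and $L=n\vol_n(K)\Pi^\circ K$. Then
\begin{equation}\label{e:point}
g_K(x)\le\vol_n(K)\,(1-\|x\|_L)_+^n,\qquad x\in\R^n.
\end{equation}
Equality holds for all $x$ if, and only if, $K$ is a simplex.
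\end{lemma}

\begin{proof}
We may assume that $M=K\cap(K+x)$ has interior points. Since $M$ lies in both $K$ and $K+x$, we have $h_M(u)\le h_K(u)-\langle x,u\rangle_-$. By \eqref{e:mink} and \eqref{e:basic},
\begin{equation}\label{e:chain}
\vol_n(K)^{\frac{n-1}n}g_K(x)^{\frac1n}\le\frac1n\int h_M\,dS_K\le\vol_n(K)-\frac{h_{\Pi K}(x)}n=\vol_n(K)(1-\|x\|_L).
\end{equation}
This is \eqref{e:point}.

Suppose that equality holds for all $x$. We may assume $n\ge2$. Put $\Sigma=\supp S_K$, and let $\|x\|_L<1$. Equality in the first step of \eqref{e:chain} gives $M=(1-\|x\|_L)K+z_x$ for some $z_x$. Equality in the second gives $h_M(u)=h_K(u)-\langle x,u\rangle_-$ on $\Sigma$, by continuity. Hence
\begin{equation}\label{e:key}
\langle x,u\rangle_-=\|x\|_L\,h_K(u)-\langle z_x,u\rangle\qquad\text{for all }u\in\Sigma.
\end{equation}
By homogeneity, such a vector $z_x$ exists for every $x\in\R^n$.

No two points of $\Sigma$ are antipodal. Otherwise, adding \eqref{e:key} for $u$ and $-u$, with $0\ne x\perp u$, would give $h_K(u)+h_K(-u)=0$. Now suppose that $\Sigma$ contains distinct points $u_1,\dots,u_{n+2}$. The vectors $(u_i,h_K(u_i))\in\R^{n+1}$ satisfy a non-trivial linear relation, with coefficients $c_i$. By \eqref{e:key},
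\[
\sum_i c_i\langle x,u_i\rangle_-=0\qquad\text{for all }x\in\R^n.
\]
The hyperplanes $u_i^\perp$ are distinct, so for each $j$ some point lies on $u_j^\perp$ and on none of the others. At that point $\langle\cdot,u_j\rangle_-$ is not differentiable, while all the other terms are. Thus every $c_j$ vanishes, a contradiction. So $\Sigma$ has at most $n+1$ points.

If $\langle y,u\rangle\le h_K(u)$ for all $u\in\Sigma$, then the support function of $\mathrm{conv}(K\cup\{y\})$ equals $h_K$ on $\Sigma$. By \eqref{e:mink} this body has volume at most $\vol_n(K)$, so $y\in K$. Therefore $K$ is an intersection of at most $n+1$ half-spaces, that is, a simplex.

Conversely, let $K$ be a simplex with facet normals $u_0,\dots,u_n$, and let $\|x\|_L<1$. The vectors $(u_i,h_K(u_i))$ form a basis of $\R^{n+1}$, so there are $t\in\R$ and $z\in\R^n$ with
\[
h_K(u_i)-\langle x,u_i\rangle_-=t\,h_K(u_i)+\langle z,u_i\rangle,\qquad i=0,\dots,n.
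\]
Integrating against $S_K$ gives $t=1-\|x\|_L>0$. The half-spaces defining $K\cap(K+x)$ are then those defining $tK+z$, so \eqref{e:point} is an equality. For $\|x\|_L\ge1$, both sides of \eqref{e:point} vanish.
\end{proof}

\begin{theorem}[{\cite[Theorem 3.5]{LRZ}}]\label{t:main}
Let $K\in\conbod$, let $\nu\in\Lrad$ have density $\varphi$, and put $L=n\vol_n(K)\Pi^\circ K$. Then
\[
\binom{2n}{n}\max\{\nu_\lambda(K),\nu_\lambda(-K)\}\le\nu(L).
\]
When $\varphi>0$ almost everywhere, equality holds if, and only if, $K$ is a simplex and $\varphi$ is radially constant on $L$.
\end{theorem}

\begin{proof}
Since $g_{-K}=g_K$, the two averages coincide. Lemma~\ref{l:point}, followed by Lemma~\ref{l:int} with $G(t)=t^n$, gives
\[
\nu_\lambda(K)\le\int_L(1-\|x\|_L)^n\,d\nu(x)\le n\,\nu(L)\int_0^1t^n(1-t)^{n-1}dt=\binom{2n}{n}^{-1}\nu(L).
\]
If $\varphi>0$ almost everywhere, then by continuity the first step is an equality exactly when \eqref{e:point} is an equality for all $x$. The two lemmas now give the equality conditions.
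\end{proof}

\begin{remark}\label{r:phi}\rm
For arbitrary $\nu\in\Lrad$, the proof shows that equality holds exactly when $\varphi$ is radially constant on $L$ and \eqref{e:point} is an equality wherever $\varphi>0$. The condition in \cite{LRZ} asks that $K$ be a simplex and that $\varphi$ be constant on entire rays. Two examples show that this needs the corrections made above.

First, a simplex gives equality with $\varphi(x)=\max\{1,\|x\|_L\}$, which is not constant on rays.

Second, let $C=\{y\in\R^3:y_3\ge(y_1^2+y_2^2)^{1/2}\}$ and $K=C\cap\{y_3\le1\}$. For $x\in C$ we have $\|x\|_L=x_3$, and $K\cap(K+x)=x+(1-x_3)K$ if $x_3<1$. So \eqref{e:point} is an equality on $C$. Any $\varphi$ that is constant on rays and vanishes outside $C$ then gives equality, although $K$ is not a simplex.
\end{remark}

\section{The Measure-Dependent Covariogram}\label{s:cov}

Fix $K\in\conbod$, a measure $\mu$ whose density $\phi\ge0$ is Lipschitz on $K$, and a bounded Borel function $f:K\to[0,\infty)$. Integrals over $\partial K$ are taken with respect to $(n-1)$-dimensional Hausdorff measure. As in \cite{LRZ}, define the covariogram $g=g_{\mu,f}(K,\cdot)$ and the projection body $\Pi_{\mu,K}f$ by
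\[
g(x)=\int_{K\cap(K-x)}f(y)\phi(y+x)\,dy,\qquad
h_{\Pi_{\mu,K}f}(x)=\frac12\int_{\partial K}|\langle x,n_K\rangle|\,f\phi .
\]

\begin{definition}
The function $f$ is \emph{admissible} if, for each $\theta\in\s^{n-1}$ and almost every $y\in\partial K$ with $\langle\theta,n_K(y)\rangle>0$,
\[
\frac1r\int_0^r(f\phi)(y-t\theta)\,dt\longrightarrow(f\phi)(y)\qquad\text{as }r\to0^+.
\]
For such $f$ we put
\[
\tau=\int_Kf\,\nabla\phi-\frac12\int_{\partial K}f\phi\,n_K,\qquad Z=\Pi_{\mu,K}f-\tau .
\]
\end{definition}

Continuity of $f\phi$ on $K$ suffices for admissibility. If $f$ is differentiable almost everywhere and the Gauss--Green formula holds for $f\phi$, then $\tau=\frac12\int_K(f\nabla\phi-\phi\nabla f)$, which is the vector $\tau_{\mu,f,K}$ of \cite{LRZ}. The proof in \cite{LRZ} applies to $f\phi$ both the Gauss--Green formula and a lemma for Lipschitz functions, so every function to which that proof applies is covered here. For $f\equiv1$ one has $g(x)=\mu(K\cap(K+x))$, and $Z$ is the body $\Pi_\mu K-\eta_{\mu,K}$ of \cite{LRZ}, where $\eta_{\mu,K}=\frac12\int_K\nabla\phi$.

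\begin{lemma}\label{l:der}
If $f$ is admissible, then $\frac{d}{dr}g(r\theta)\big|_{r=0^+}=-h_Z(\theta)$ for every $\theta\in\s^{n-1}$.
\end{lemma}

\begin{proof}
Write
\[
\frac{g(r\theta)-g(0)}r=\int_{K\cap(K-r\theta)}f(y)\frac{\phi(y+r\theta)-\phi(y)}r\,dy-\frac1r\int_{K\setminus(K-r\theta)}f\phi .
\]
The first term tends to $\int_Kf\langle\nabla\phi,\theta\rangle$, by Rademacher's theorem and dominated convergence.

For $w$ in the relative interior $P$ of $P_{\theta^\perp}K$, let $\ell(w)>0$ be the length of the chord $K\cap(w+\R\theta)$, and let $b(w)$ be its endpoint in direction $\theta$. The set $K\setminus(K-r\theta)$ meets this chord in its top segment of length $\min\{r,\ell(w)\}$. By Fubini's theorem and dominated convergence,
\[
\frac1r\int_{K\setminus(K-r\theta)}f\phi=\int_P\frac1r\int_0^{\min\{r,\ell(w)\}}(f\phi)(b(w)-t\theta)\,dt\,dw\longrightarrow\int_P(f\phi)(b(w))\,dw .
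\]
By the area formula for the graph of a concave function, the limit equals $\int_{\partial K}\langle\theta,n_K\rangle_+f\phi$. Since $t_+=\frac12(|t|+t)$, the derivative is $\langle\tau,\theta\rangle-h_{\Pi_{\mu,K}f}(\theta)$, as claimed.
\end{proof}

\section{Zhang's Inequality for Two Measures}\label{s:two}

We keep the notation of Section~\ref{s:cov}, and put $a=g(0)=\int_Kf\,d\mu$ and $D=\supp g$. Note that $D\subseteq DK$, with equality if $f\phi>0$ almost everywhere on $K$. In the notation of \cite{LRZ}, the integral $\int g\,d\nu$ is $\|f\|_{L^1(\mu,K)}\,\nu_\mu(f,K)$.

\begin{theorem}[{\cite[Theorem 9.2]{LRZ}}]\label{t:two}
Let $f$ be admissible with $a>0$, and let $\nu\in\Lrad$ have density $\varphi$. Let $F$ be continuous and strictly increasing, with $F(0)=0$, and differentiable at $a$, with $F'(a)>0$. Suppose that $D$ is convex and that $F\circ g$ is concave on $D$. Put $L=\frac{F(a)}{F'(a)}Z^\circ$. Then
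\[
\int_{\R^n}g\,d\nu\le n\,\nu(L)\int_0^1F^{-1}(F(a)t)(1-t)^{n-1}dt .
\]
When $\varphi>0$ almost everywhere, equality holds if, and only if,
\begin{enumerate}
\item $\varphi$ is radially constant on $L$,
\item $F\circ g$ is affine on the segment $[0,x]$ for every $x\in D$, and
\item $D=L$.
\end{enumerate}
If $D=DK$, the last condition means that $\tau=0$ and $DK=\frac{F(a)}{F'(a)}\Pi^\circ_{\mu,K}f$.
\end{theorem}

\begin{proof}
If $\nu(L)=\infty$ the inequality is strict, so assume $\nu(L)<\infty$. Put $G(t)=F^{-1}(F(a)t)$ and $p=\frac{F'(a)}{F(a)}h_Z$, so that $L=\{p\le1\}$ and $\|\cdot\|_L=p_+$. A concave function lies below its tangent, so Lemma~\ref{l:der} gives
\begin{equation}\label{e:tan}
0\le F(g(x))\le F(a)(1-p(x)),\qquad x\in D.
\end{equation}
In particular, $D\subseteq L$. The cone $\{p\le0\}$ lies in $tL$ for every $t>0$, so it is $\nu$-null by \eqref{e:dil}. Hence $g\le G(1-\|\cdot\|_L)$ holds $\nu$-almost everywhere on $L$, and Lemma~\ref{l:int} gives the inequality.

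Let $\varphi>0$ almost everywhere. By Lemma~\ref{l:int} and continuity, equality holds exactly when condition 1 holds and $F\circ g=F(a)(1-\|\cdot\|_L)$ on $L$. This identity implies conditions 2 and 3. Conversely, condition 3 makes $L$ bounded, so that $\nu(L)<\infty$ and $p=\|\cdot\|_L$. Condition 2 then makes the second inequality in \eqref{e:tan} an equality, which is the same identity. Finally, if $L=DK$, then $p=\|\cdot\|_{DK}$ is even, which forces $\tau=0$.
\end{proof}

For $f\equiv1$, the concavity hypothesis holds whenever $\mu$ is $F$-concave, that is, whenever $F\circ\mu$ is concave under Minkowski combinations. This follows from the inclusion
\[
(1-t)\big(K\cap(K+x)\big)+t\big(K\cap(K+y)\big)\subseteq K\cap\big(K+(1-t)x+ty\big).
\]
Thus Theorem~\ref{t:two} contains \cite[Corollary 9.4]{LRZ}. The case $F(t)=t^s$ gives \cite[Theorem 9.7]{LRZ}. We state its equality case in the more explicit form found in \cite{LPRY} for the corresponding set inclusions.

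\begin{corollary}
Let $\mu$ be a locally finite measure with density that is $s$-concave on Borel sets, where $s>0$. Let $K\in\conbod$ lie in the interior of $\supp\mu$, and let $\nu\in\Lrad$. Then
\[
\binom{n+s^{-1}}{n}\frac1{\mu(K)}\int_{\R^n}\mu(K\cap(K+x))\,d\nu(x)\le\nu\big(s^{-1}\mu(K)(\Pi_\mu K-\eta_{\mu,K})^\circ\big).
\]
When $\varphi>0$ almost everywhere, equality holds if, and only if, $s=1/n$, $K$ is a simplex, and $\varphi$ is radially constant on $DK$.
\end{corollary}

\begin{proof}
By Borell's theorem \cite{Bor}, we have $s\le1/n$, the density $\phi$ is log-concave, and $\phi$ is constant on its support if $s=1/n$. So $\phi$ is positive and Lipschitz on $K$, and Theorem~\ref{t:two} gives the inequality.

Equality implies $g=a(1-\|\cdot\|_{DK})^{1/s}$ on $DK$. Take $x\in\partial DK$, $y\in K\cap(K+x)$ and $0<\varepsilon<1$. The set $K\cap(K+(1-\varepsilon)x)$ contains $(1-\varepsilon)y+\varepsilon K$, so
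\[
a\,\varepsilon^{1/s}\ge\varepsilon^n\vol_n(K)\min_K\phi .
\]
Letting $\varepsilon\to0$ gives $s=1/n$. In that case the statement is Theorem~\ref{t:main}, because $n\vol_n(K)\Pi^\circ K=DK$ for a simplex by Lemma~\ref{l:point}.
\end{proof}

\begin{remark}\rm
The same tangent line gives \cite[Theorem 8.1]{LRZ}. Suppose that $Q$ is strictly increasing on $(0,\infty)$, that $Q'(a)>0$, and that $Q\circ g$ is concave on the convex set $\{g>0\}$. There we have $Q\circ g\le Q(a)-Q'(a)h_Z$. If $\vol_n(Z^\circ)<\infty$, then $h_Z\ge0$, so $g\le a$. Moreover, $\{g>t\}\subseteq\frac{Q(a)-Q(t)}{Q'(a)}Z^\circ$ for $0<t<a$. Therefore
\[
\int_{\R^n}g\,dx\le\frac{\vol_n(Z^\circ)}{Q'(a)^n}\int_0^a(Q(a)-Q(t))^n\,dt .
\]
By Fubini's theorem the last integral is $n\int_0^\infty Q^{-1}(Q(a)-t)t^{n-1}dt$, where $Q^{-1}$ is taken to be $0$ below the range of $Q$.
\end{remark}

\begin{remark}\label{r:f}\rm
In \cite[Theorem 9.2]{LRZ}, $f$ is only assumed to be bounded and differentiable almost everywhere, and the shift is $\frac12\int_K(f\nabla\phi-\phi\nabla f)$. Read literally, that statement is false, already for $\mu=\nu=\lambda$.

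Boundary values matter. Let $K$ be a simplex and $F(t)=t^{1/n}$, and let $f=1$ in the interior of $K$ and $f=2$ on $\partial K$. Then $g=g_K$ and $\Pi_{\mu,K}f=2\Pi K$, so the right-hand side is $2^{-n}$ times the left-hand side.

Interior jumps matter as well. Let $n=1$, $K=[0,1]$, $f=\chi_{[0,1/4]}$ and $F(t)=t$. Then $g$ is concave on its support and $\int g\,dx=1/4$. The printed shift is $0$, which makes the right-hand side $1/8$. This $f$ is admissible, and Theorem~\ref{t:two} applies to it with our vector $\tau$.
\end{remark}

\end{document}
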